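\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\reg}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\hole}{hole}
\DeclareMathOperator{\twr}{T}
\DeclareMathOperator{\wow}{W}
\DeclareMathOperator{\Ack}{Ack}

\title{A Short Proof of the Lower Bound for Hypergraph Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

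\begin{abstract}
Moshkovitz and Shapira proved that regular partitions of $3$-uniform hypergraphs may need a wowzer-type number of parts, even for a very weak notion of regularity. Their proof rests on an involved graph construction. We give a short and self-contained proof of their theorem, with better constants. The graph we use is a tensor product of small random graphs, and its analysis comes down to estimating the expected area of one empty rectangle attached to a random edge. The same argument gives Ackermann-type lower bounds in every uniformity.
\end{abstract}

\section{Introduction}

Szemer\'edi's regularity lemma~\cite{Sz} splits the vertices of any graph into a bounded number of clusters, most pairs of which span a random-like bipartite graph. It was extended to $3$-uniform hypergraphs ($3$-graphs) by Frankl and R\"odl~\cite{FR}, and to $k$-graphs by Gowers~\cite{Go06,Go07}, by Nagle, R\"odl, Schacht and Skokan~\cite{NRS,RS} and by Tao~\cite{Tao}. Each increase in the uniformity moves the bound on the number of clusters one level up the Ackermann hierarchy. Thus one gets a tower for graphs, and an iterated tower, or \emph{wowzer}, for $3$-graphs.

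Gowers~\cite{Go97} showed that the tower is necessary, and a short proof of this was later given in~\cite{MS16}. The problem for hypergraphs was settled by Moshkovitz and Shapira, for $k=3$ in~\cite{MS3} and for all $k$ in~\cite{MSk}. They introduced a weak notion called $\reg{\delta}$-regularity and proved the following.

\begin{theo}[Main result, informal statement]\label{theo:informal}
There is an absolute constant $\delta>0$ such that $\reg{\delta}$-regular partitions of $3$-graphs of density $p$ may need a number of clusters that is of wowzer type in $\log(1/p)$.
\end{theo}

Wowzer-type lower bounds for the regularity lemmas of Frankl and R\"odl and of Gowers follow from this; see~\cite[Section~4]{MS3}. Most of the difficulty lies in a statement about graphs, the ``core construction''~\cite[Lemma~2.7]{MS3}, whose proof is left out of~\cite{MS3} and takes a section of its own in~\cite{MSk}. We know of no other proof of Theorem~\ref{theo:informal}. Terry~\cite{Terry}, building on a construction of Conlon and Fox~\cite{CF}, obtained a wowzer-type bound from a simpler $3$-graph. However, her bound concerns partitions whose graphs are quasirandom with an error that itself decays at a wowzer rate, and she shows that her example does not give such a bound for $\reg{\delta}$-regularity.

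In this paper we give a short proof of Theorem~\ref{theo:informal}, stated formally as Theorem~\ref{theo:main}. It uses only Hoeffding's inequality and basic linear algebra. We begin with an informal account of the argument.

\paragraph{What has to be overcome?}
Lower bounds for regularity show that a regular partition must capture more and more levels of some hidden structure. Here the number of levels is unbounded while $\delta$ is fixed, so errors must not accumulate from one level to the next. Moreover, the graphs involved are very sparse, and a constant fraction of their edges may be modified.

\paragraph{Why is the new proof short?}
First, our levels use independent coordinates of the vertices, so that the hard graph is a tensor product. Its degrees, codegrees and singular values can then be read off from the factors, and the bounds we need do not deteriorate with the number of factors. Second, we extract a single number from regularity: the expected relative area of the largest empty rectangle in the pair of clusters containing a random edge. This disposes of sparseness and of edge modifications in a few lines. Third, we replace approximate refinements by the probability that two random vertices of one cluster have different labels. These two quantities are related by linear inequalities. In particular, we never have to sort the clusters into good and bad ones, or to ask at which level a cluster breaks up.

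\paragraph{What is taken from earlier work?}
The outline is that of Moshkovitz and Shapira~\cite{MS3,MSk}. One proves a one-sided lemma for graphs obtained by repeated halving, applies it twice (once with a set of pairs as a vertex class), and places six copies of the result along a tight cycle. The use of empty subpairs as witnesses, and of the quasirandomness of the hard graph, also comes from their work~\cite{SRAL,MSk}. Exponentially many nearly orthogonal bipartitions were already the source of growth in~\cite{Go97}. Labels made of coordinate blocks of tower-type lengths appear in the lower bounds for arithmetic regularity~\cite{Green,HLMS}. The spectral step is the expander mixing lemma~\cite{AC} together with the standard fact that singular values multiply under tensor products. What is new is Lemma~\ref{lemma:core}, which replaces the core construction, together with its proof and the bookkeeping that it allows.

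\subsection{Paper overview}

Section~\ref{sec:define} contains the definitions, the formal statement of the theorem and the statement of our core lemma. We deduce the theorem in Section~\ref{sec:LB} and prove the core lemma in Section~\ref{sec:core}. Section~\ref{sec:k}, which is not needed for the main result, extends the argument to $k$-graphs.

\section{$\reg{\delta}$-regularity and Proof Overview}\label{sec:define}

We identify a bipartite graph on $(L,R)$ with its edge set $G\sub L\times R$, and write $d_G(S,T)=|G\cap(S\times T)|/(|S||T|)$. Likewise, a $3$-partite $3$-graph is a set $H\sub V_1\times V_2\times V_3$, and its density is $|H|/(|V_1||V_2||V_3|)$. We write $\cQ\prec\cP$ if the partition $\cQ$ refines $\cP$, and $\cP(x)$ for the part of $\cP$ containing $x$. Parts are nonempty but may have arbitrary sizes. A map between finite sets is \emph{uniform} if all elements of its codomain have equally many preimages. For $f=(f_1,\dots,f_r)$ we put $f_{\le j}=(f_1,\dots,f_j)$. Random elements are always chosen uniformly.

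\subsection{$\reg{\delta}$-regular partitions}

The following definitions are those of~\cite{MS3}.

\begin{definition}[Graphs]
A bipartite graph $G$ on $(P,Q)$ is \emph{$\reg{\delta}$-regular} if $d_G(S,T)\ge\frac12 d_G(P,Q)$ whenever $S\sub P$ and $T\sub Q$ satisfy $|S|\ge\delta|P|$ and $|T|\ge\delta|Q|$.

Let $G\sub L\times R$, and let $\cP$ and $\cQ$ partition $L$ and $R$. Then $\cP\cup\cQ$ is a \emph{$\reg{\delta}$-regular partition} of $G$ if some graph $G'$ with $|G\triangle G'|\le\delta|G|$ induces a $\reg{\delta}$-regular graph on every $(P,Q)\in\cP\times\cQ$.
\end{definition}

\begin{definition}[$3$-graphs]\label{def:reg}
A \emph{$2$-partition} $(\cZ,\cE)$ consists of a partition $\cZ$ of the vertices into \emph{clusters} and, for every two distinct clusters $Z,Z'$, a partition of $Z\times Z'$ into bipartite graphs on $(Z,Z')$. The family of all these graphs is $\cE$. It is a \emph{$\reg{\delta}$-regular partition} of $H\sub V_1\times V_2\times V_3$ if $\cZ\prec\{V_1,V_2,V_3\}$ and:
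\begin{enumerate}
\item every graph in $\cE$ is $\reg{\delta}$-regular;
\item whenever $\{i,j,k\}=\{1,2,3\}$, the members of $\cE$ inside $V_j\times V_k$ and the clusters inside $V_i$ form a $\reg{\delta}$-regular partition of $G_H^i$, which is $H$ viewed as a bipartite graph on $(V_j\times V_k,\,V_i)$.
\end{enumerate}
\end{definition}

\subsection{Formal statement of the main result}

The tower and wowzer functions are given by $\twr(0)=\wow(0)=1$, $\twr(i+1)=2^{\twr(i)}$ and $\wow(i+1)=\twr(\wow(i))$.

\begin{theo}[Main result]\label{theo:main}
Let $s\ge1$ be an integer. There are a $3$-partite $3$-graph $H$ of density at least $2^{-s}$, with vertex classes of equal size, and a partition $\cV_0$ of $V(H)$ into at most $2^{123}$ parts, such that every $\reg{2^{-12}}$-regular partition $(\cZ,\cE)$ of $H$ with $\cZ\prec\cV_0$ has $|\cZ|\ge\wow(s)$.
\end{theo}

In~\cite[Theorem~4]{MS3} the constants are $2^{300}$ and $2^{-73}$. Since $\reg{\delta}$-regularity becomes weaker as $\delta$ grows, Theorem~\ref{theo:main} implies that statement.

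\subsection{The core construction and proof overview}

Our building blocks are the following matrices. We write $\|M\|$ for the largest singular value of $M$.

\begin{definition}[Balanced matrix]
A matrix $M\in\{\pm1\}^{A\times B}$ is \emph{$\delta$-balanced} if:
\begin{enumerate}
\item[(B1)] all its row sums and column sums are $0$;
\item[(B2)] $\sum_{b\in B}M(a,b)M(a',b)\le\delta|B|$ for all distinct $a,a'\in A$;
\item[(B3)] $\|M\|\le\delta\sqrt{|A||B|}$.
\end{enumerate}
\end{definition}

A random choice gives balanced matrices with far more rows than columns.

\begin{claim}\label{claim:matrix}
Let $0<\delta\le1$, and let $d$ be an even integer with $D:=2^{d/2}\ge32/\delta^4$. Then there is a $\delta$-balanced matrix with $2^D$ rows and $2^d$ columns.
\end{claim}

\begin{definition}[Product graph]\label{def:product}
Let $M_i\in\{\pm1\}^{A_i\times B_i}$ be $\delta$-balanced for $1\le i\le r$, and let $\alpha\colon L\to\prod_i A_i$ and $\beta\colon R\to\prod_i B_i$ be uniform maps. The \emph{product coloring} of $L\times R$ gives the pair $(x,y)$ the color
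\[
\big(M_i(\alpha_i(x),\beta_i(y))\big)_{i=1}^r\in\{\pm1\}^r .
\]
Each of its color classes is called a \emph{product graph}.
\end{definition}

By (B1), every vertex of a product graph is adjacent to exactly a $2^{-r}$-fraction of the other side. In particular, a product coloring is itself a uniform map.

We now define the two quantities mentioned in the introduction.

\begin{definition}[Error]
For a function $f$ on a set $U$ and a partition $\cP$ of $U$, let $\err(f\mid\cP)$ be the probability that $f(x')\ne f(x)$, where $x$ is random in $U$ and $x'$ is random in $\cP(x)$.
\end{definition}

We will often use the fact that if $g$ determines $f$ on each part of $\cP$, then $\err(f\mid\cP)\le\err(g\mid\cP)$.

\begin{definition}[Holes]
Let $G\sub L\times R$ be nonempty. For nonempty $P\sub L$ and $Q\sub R$, let $h_G(P,Q)$ be the maximum of $|S||T|/(|P||Q|)$ over all $S\sub P$ and $T\sub Q$ with $G\cap(S\times T)=\emptyset$. For partitions $\cP$ of $L$ and $\cQ$ of $R$, let
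\[
\hole(G;\cP,\cQ)=\Ex_{(x,y)\in G}h_G\big(\cP(x),\cQ(y)\big).
\]
\end{definition}

\begin{lemma}[Core lemma]\label{lemma:core}
Let $G$ be a product graph as in Definition~\ref{def:product}, let $\cP$ and $\cQ$ be any partitions of $L$ and $R$, and let $1\le j\le r$. If $\err(\beta_{\le j}\mid\cQ)\le\frac14$, then
\[
\err(\alpha_{\le j}\mid\cP)\le4\hole(G;\cP,\cQ)+8\delta .
\]
\end{lemma}

Claim~\ref{claim:matrix} and Lemma~\ref{lemma:core} are proved in Section~\ref{sec:core}. Regular partitions have small holes, so the lemma says that if such a partition roughly determines $\beta_{\le j}$, then it determines $\alpha_{\le j}$ with much greater accuracy. This gain is what keeps errors from accumulating.

\paragraph{How is the lemma used?}
Every vertex $x$ will carry digits $x_1,x_2,\dots$, each exponentially longer than the one before. We color a pair $(x,y)$ by the bits $M_i(x_{i+1},y_i)$. We then cut this string of bits into blocks, and test each block against one digit of a third vertex $z$. Suppose that the clusters determine the first $i$ digits. By the lemma, the partition of the pairs determines the first $i$ bits of the color. By the lemma again, the clusters determine digit $i+1$. One test halves the density, but its block has tower-type length and so accounts for that many digits. This gives the wowzer.

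\section{Proof of Theorem~\ref{theo:main}}\label{sec:LB}

Regularity enters only through the following observation. If $F$ is a $\reg{\delta}$-regular graph on $(P,Q)$, then for any graph $G$,
\begin{equation}\label{eq:basic}
\big(h_G(P,Q)-\delta\big)|F|\le2|F\sm G| .
\end{equation}
Indeed, let $S\times T$ attain $h=h_G(P,Q)$. We may assume that $h>\delta$, and then $|S|\ge\delta|P|$ and $|T|\ge\delta|Q|$. Hence $S\times T$ contains at least $h|F|/2$ edges of $F$, none of which is in $G$.

We draw two consequences, one for each condition in Definition~\ref{def:reg}. In both, $\cP$ and $\cQ$ are partitions of $L$ and $R$.

\begin{claim}\label{claim:regular}
If $\cP\cup\cQ$ is a $\reg{\delta}$-regular partition of a nonempty $G\sub L\times R$, then $\hole(G;\cP,\cQ)\le3\delta$.
\end{claim}
\begin{proof}
Let $G'$ be the modified graph. For $(P,Q)\in\cP\times\cQ$, let $G_0$ and $F$ be the graphs induced on $(P,Q)$ by $G$ and $G'$. By~\eqref{eq:basic} and $|G_0|\le|F|+|G_0\sm F|$,
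\[
\big(h_G(P,Q)-\delta\big)|G_0|\le2|F\sm G_0|+|G_0\sm F|\le2|F\triangle G_0| .
\]
Summing over all $(P,Q)$ gives $(\hole(G;\cP,\cQ)-\delta)|G|\le2|G\triangle G'|\le2\delta|G|$.
\end{proof}

\begin{claim}\label{claim:color}
Let $\cF$ be a partition of $L\times R$ in which every part is a $\reg{\delta}$-regular graph on some $(P,Q)\in\cP\times\cQ$. Then every coloring $\chi$ of $L\times R$ has a nonempty color class $G$ with
\[
\hole(G;\cP,\cQ)\le\delta+2\err(\chi\mid\cF).
\]
\end{claim}
\begin{proof}
Given $(x,y)\in L\times R$, let $G$ be its color class and $F$ its part in $\cF$. By~\eqref{eq:basic},
\[
h_G\big(\cP(x),\cQ(y)\big)\le\delta+2|F\sm G|/|F| .
\]
Average over $(x,y)$. The right side becomes $\delta+2\err(\chi\mid\cF)$, and the left side becomes a weighted average of $\hole(G;\cP,\cQ)$ over the color classes.
\end{proof}

\subsection{The key argument for $3$-graphs}\label{subsec:key}

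For the rest of this section fix $s\ge1$ and $\delta=2^{-12}$. Define two increasing sequences by
\[
d_1=120,\quad d_{i+1}=2^{d_i/2}
\qquad\text{and}\qquad
w_1=1,\quad w_{j+1}=w_j+d_{w_j+1},
\]
and put $m=w_s$. By induction $d_i\ge4\twr(i)$, as this inequality gives $d_{i+1}\ge\twr(i+1)^2\ge4\twr(i+1)$. Hence $d_{w_{j+1}}\ge\twr(w_{j+1})\ge\twr(d_{w_j})$. Since $d_{w_1}\ge\wow(1)$, we get
\begin{equation}\label{eq:growth}
d_m\ge\wow(s).
\end{equation}
Let $\Omega_i=\{\pm1\}^{d_i}$ and $\Omega=\Omega_1\times\dots\times\Omega_m$. As $d_{i+1}\ge2^{60}\ge32/\delta^4$, Claim~\ref{claim:matrix} gives for each $i$ a $\delta$-balanced matrix $M_i$ with rows indexed by $\Omega_{i+1}$ and columns indexed by $\Omega_i$.

A \emph{labeled set} is a set with a uniform map $\lambda$ to $\Omega$. We abbreviate $\lambda_i(x)$ to $x_i$. Given disjoint labeled sets $U^0,U^1,U^2$, define a product coloring $\chi=(\chi_1,\dots,\chi_{m-1})$ of $U^0\times U^1$ by
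\[
\chi_i(x,y)=M_i(x_{i+1},y_i).
\]
Cut $\chi$ into the $s-1$ consecutive blocks $\alpha_j=(\chi_i)_{w_j\le i<w_{j+1}}$. Block $j$ has $d_{w_j+1}$ bits, so $\alpha_j(x,y)\in\Omega_{w_j+1}$ indexes a row of $M_{w_j}$. Define
\[
\Gamma(U^0,U^1,U^2)=\big\{(x,y,z)\in U^0\times U^1\times U^2\;:\;M_{w_j}\big(\alpha_j(x,y),z_{w_j}\big)=1\text{ for all }1\le j<s\big\}.
\]
The map $\alpha$ is uniform because $\chi$ is, and $\beta(z)=(z_{w_1},\dots,z_{w_{s-1}})$ is uniform as well. So this $3$-graph, viewed as a bipartite graph on $(U^0\times U^1,\,U^2)$, is a product graph. Its density is $2^{-(s-1)}$.

\begin{lemma}[Key argument]\label{lemma:key}
Let $\Gamma=\Gamma(U^0,U^1,U^2)$, and let $\cZ^0,\cZ^1,\cZ^2$ partition $U^0,U^1,U^2$, with $\lambda_1$ constant on each part of $\cZ^0$. Let $\cF$ be a partition of $U^0\times U^1$ into $\reg{\delta}$-regular graphs, each on a pair in $\cZ^0\times\cZ^1$, and suppose that $\hole(\Gamma;\cF,\cZ^2)\le18\delta$. Then for every $1\le i<m$,
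\[
\err(\lambda_{\le i}\mid\cZ^1)\le\tfrac14
\ \text{ and }\
\err(\lambda_{\le i}\mid\cZ^2)\le\tfrac14
\quad\text{imply}\quad
\err(\lambda_{\le i+1}\mid\cZ^0)\le\tfrac14 .
\]
\end{lemma}
\begin{proof}
Choose $1\le j<s$ with $w_j\le i<w_{j+1}$. Then $\lambda_{\le i}$ determines $\beta_{\le j}$, and $\alpha_{\le j}$ determines $\chi_{\le i}$. Lemma~\ref{lemma:core}, applied to $\Gamma$, therefore gives
\[
\err(\chi_{\le i}\mid\cF)\le\err(\alpha_{\le j}\mid\cF)\le4\cdot18\delta+8\delta=80\delta .
\]
By Claim~\ref{claim:color}, some color class $G$ of $\chi_{\le i}$ has $\hole(G;\cZ^0,\cZ^1)\le161\delta$. This $G$ is a product graph, with matrices $M_1,\dots,M_i$ and maps $(\lambda_2,\dots,\lambda_{i+1})$ on $U^0$ and $\lambda_{\le i}$ on $U^1$. Since $\lambda_1$ is constant on the parts of $\cZ^0$, Lemma~\ref{lemma:core}, applied to $G$, gives
\[
\err(\lambda_{\le i+1}\mid\cZ^0)=\err\big((\lambda_2,\dots,\lambda_{i+1})\mid\cZ^0\big)\le4\cdot161\delta+8\delta=652\delta<\tfrac14 .\qedhere
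\]
\end{proof}

\subsection{Closing the cycle}\label{subsec:cycle}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $n$ be any positive multiple of $|\Omega|$, and take six disjoint labeled sets $U^t$ of size $n$, indexed by $t$ modulo $6$. Let $H$ be the union of the six $3$-graphs $\Gamma^t=\Gamma(U^t,U^{t+1},U^{t+2})$, with edges regarded as unordered triples. Then $H$ is $3$-partite with classes $U^0\cup U^3$, $U^1\cup U^4$ and $U^2\cup U^5$, and its density is $\frac68\cdot2^{-(s-1)}\ge2^{-s}$. Let $\cV_0$ split each $U^t$ according to the value of $\lambda_1$, so that $|\cV_0|=6\cdot2^{120}\le2^{123}$.

Let $(\cZ,\cE)$ be a $\reg{\delta}$-regular partition of $H$ with $\cZ\prec\cV_0$. It restricts to a partition $\cZ^t$ of $U^t$, and to a partition $\cF^t$ of $U^t\times U^{t+1}$ into $\reg{\delta}$-regular graphs. Consider the graph $G_H^\ell$ for which $U^{t+2}\sub V_\ell$. Its subgraph induced on $(U^t\times U^{t+1},\,U^{t+2})$ is $\Gamma^t$. This subgraph has one sixth of the edges, and both of its sides are unions of parts. So an edge of $\Gamma^t$ has the same value of $h$ in both graphs, and Claim~\ref{claim:regular} for $G_H^\ell$ yields
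\[
\hole(\Gamma^t;\cF^t,\cZ^{t+2})\le6\cdot3\delta=18\delta .
\]
Thus Lemma~\ref{lemma:key} applies to every $\Gamma^t$. We have $\err(\lambda_1\mid\cZ^t)=0$ for all $t$, so induction on $i$ gives $\err(\lambda_{\le i}\mid\cZ^t)\le\frac14$ for all $t$ and all $i\le m$. Take $i=m$. Since each label occurs $n/|\Omega|$ times in $U^t$,
\[
\frac34\le1-\err(\lambda\mid\cZ^t)\le\frac1n\sum_{x\in U^t}\frac{n/|\Omega|}{|\cZ^t(x)|}=\frac{|\cZ^t|}{|\Omega|}.
\]
Summing over $t$ and using~\eqref{eq:growth}, we get $|\cZ|\ge|\Omega|\ge d_m\ge\wow(s)$.
\end{proof}

\section{Proof of the Core Lemma}\label{sec:core}

We first construct the matrices. Hoeffding's inequality~\cite{Ho} states that a sum of $q$ independent random signs exceeds $\epsilon q$ in absolute value with probability at most $2e^{-\epsilon^2q/2}$.

\begin{proof}[Proof of Claim~\ref{claim:matrix}]
Put $p=2^{D-1}$, $q=2^{d-1}=D^2/2$ and $\epsilon=\delta^2/2$. In a random $p\times q$ sign matrix, two given rows have inner product of absolute value more than $\epsilon q$ with probability at most $2e^{-\delta^4D^2/16}\le2e^{-2D}$. As $p^2e^{-2D}<1$, there is a matrix $N$ in which this happens for no two distinct rows. The absolute values in each row of $NN^{\top}$ then sum to at most $q+\epsilon pq\le\delta^2pq$, so $\|N\|\le\delta\sqrt{pq}$. Let
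\[
M=\begin{pmatrix}N&-N\\-N&N\end{pmatrix}.
\]
Clearly (B1) holds. Two distinct rows of $M$ are either opposite or have inner product at most $2\epsilon q\le\delta\cdot2q$, which gives (B2). Finally $\|M\|=2\|N\|\le\delta\sqrt{2p\cdot2q}$, which is (B3).
\end{proof}

From now on $G$ is the product graph of color $\sigma\in\{\pm1\}^r$ in Definition~\ref{def:product}. We need the expander mixing lemma for $G$, with an error term that does not depend on $r$.

\begin{claim}\label{claim:mixing}
If $u\colon L\to[0,1]$ and $v\colon R\to[0,1]$ have means $\bar u$ and $\bar v$, then
\[
\Ex_{(x,y)\in G}u(x)v(y)\le\bar u\bar v+\delta .
\]
\end{claim}
\begin{proof}
Let $K_i=(J+\sigma_iM_i)/\sqrt{|A_i||B_i|}$, where $J$ is the all-ones matrix. By (B1) and (B3), $K_i$ has singular value $1$ with constant singular vectors, and all its other singular values are at most $\delta$. The same is true of the positive constant matrix $K_0$ of norm $1$ whose dimensions are the fiber sizes of $\alpha$ and $\beta$. Singular values and singular vectors multiply under tensor products, so it is also true of $K=K_0\otimes K_1\otimes\dots\otimes K_r$. With the vertices suitably ordered, the $L\times R$ adjacency matrix of $G$ is $2^{-r}\sqrt{|L||R|}\,K$. As $|G|=2^{-r}|L||R|$, we get
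\[
\Ex_{(x,y)\in G}u(x)v(y)=\frac{u^{\top}Kv}{\sqrt{|L||R|}}\le\bar u\bar v+\delta\,\frac{\|u\|_2\|v\|_2}{\sqrt{|L||R|}}\le\bar u\bar v+\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:core}]
Let $u(x)$ be the fraction of $x'\in\cP(x)$ with $\alpha_{\le j}(x')\ne\alpha_{\le j}(x)$, and let $v(y)$ be the fraction of $y'\in\cQ(y)$ with $\beta_{\le j}(y')\ne\beta_{\le j}(y)$. We know that $\bar v\le\frac14$, and we wish to bound $\bar u$.

Say that $y$ \emph{rejects} $x'$ if $M_i(\alpha_i(x'),\beta_i(y))\ne\sigma_i$ for some $i\le j$. For an edge $(x,y)\in G$ let
\[
S=\{x'\in\cP(x):y\text{ rejects }x'\},
\qquad
T=\{y'\in\cQ(y):\beta_{\le j}(y')=\beta_{\le j}(y)\},
\]
and put $\rho(x,y)=|S|/|\cP(x)|$. Every vertex of $T$ rejects every vertex of $S$, so $S\times T$ contains no edge of $G$. Also $\rho(x,y)\le u(x)$, because $y$ rejects no $x'$ with $\alpha_{\le j}(x')=\alpha_{\le j}(x)$. Hence
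\begin{equation}\label{eq:area}
h_G\big(\cP(x),\cQ(y)\big)\ge\rho(x,y)\big(1-v(y)\big)\ge\rho(x,y)-u(x)v(y).
\end{equation}

Now fix $x$ and $x'$ such that $a=\alpha_i(x)$ and $a'=\alpha_i(x')$ differ for some $i\le j$, and let $y$ be a random neighbor of $x$. As $\beta$ is uniform, $\beta_i(y)$ is uniformly distributed on the $|B_i|/2$ columns $b$ with $M_i(a,b)=\sigma_i$. By (B1) and (B2), the number of these columns with $M_i(a',b)\ne\sigma_i$ is
\[
\frac14\sum_{b\in B_i}\big(1+\sigma_iM_i(a,b)\big)\big(1-\sigma_iM_i(a',b)\big)\ge\frac{1-\delta}4\,|B_i| .
\]
So $y$ rejects $x'$ with probability at least $\frac{1-\delta}2$. Averaging over $x'\in\cP(x)$, we see that the mean of $\rho(x,y)$ over the neighbors $y$ of $x$ is at least $\frac{1-\delta}2u(x)$.

All vertices of $L$ have the same degree. Thus, averaging~\eqref{eq:area} over the edges of $G$ and using Claim~\ref{claim:mixing}, we obtain
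\[
\hole(G;\cP,\cQ)\ge\frac{1-\delta}2\,\bar u-\bar u\bar v-\delta\ge\frac{\bar u}4-2\delta .\qedhere
\]
\end{proof}

The proof of Theorem~\ref{theo:main} is now complete.

\section{Ackermann-type Lower Bounds for $k$-Graphs}\label{sec:k}

As in~\cite{MSk}, the passage from graphs to $3$-graphs can be repeated. Let $\Ack_2=\twr$, and for $k\ge3$ let $\Ack_k(0)=1$ and $\Ack_k(j+1)=\Ack_{k-1}(\Ack_k(j))$. A $\reg{\delta}$-regular partition of $H\sub V_1\times\dots\times V_k$, as defined in~\cite{MSk}, has the following properties, and we use no others.
\begin{itemize}
\item It consists of a partition $\cP^{(1)}\prec\{V_1,\dots,V_k\}$ into clusters and, for $2\le r<k$, a partition $\cP^{(r)}$ of the $r$-sets that meet $r$ different clusters.
\item For $2\le r<k$, each $F\in\cP^{(r)}$ lies in a product of $r$ clusters. For each of these clusters $Z$ there is $F'\in\cP^{(r-1)}$ such that $F$ is a $\reg{\delta}$-regular bipartite graph on $(F',Z)$.
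\item For each $i$, the partitions $\cP^{(k-1)}$ and $\cP^{(1)}$ induce a $\reg{\delta}$-regular partition of $H$, viewed as a bipartite graph on $(\prod_{j\ne i}V_j,\,V_i)$.
\end{itemize}

\begin{theo}\label{theo:k}
Let $k\ge2$ and $s\ge1$. There are a $k$-partite $k$-graph $H$ of density at least $2^{-s-k}$ and a partition $\cV_0$ of $V(H)$ into $2k\cdot2^{40k}$ parts, such that every $\reg{2^{-4k}}$-regular partition of $H$ with $\cP^{(1)}\prec\cV_0$ has $|\cP^{(1)}|\ge\Ack_k(s)$.
\end{theo}

The corresponding theorem of~\cite{MSk} has $\delta=2^{-16^k}$ and $|\cV_0|\le2^{200}k$. So Theorem~\ref{theo:k} allows a much larger $\delta$, but for $k\ge5$ it uses a larger initial partition.

\begin{proof}
Put $\delta=2^{-4k}$ and $d_1=40k$, so that $2^{d_1/2}\ge32/\delta^4$, and define $d_i$, $\Omega_i$ and $M_i$ as in Subsection~\ref{subsec:key}. Let $a_2(j)=j$, and for $3\le r\le k$ define increasing sequences by
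\[
w_r(1)=1,\qquad a_r(j)=a_{r-1}(w_r(j)),\qquad w_r(j+1)=w_r(j)+d_{a_r(j)+1}.
\]
The numbers $D_r(j)=d_{a_r(j)}$ satisfy $D_2(j)\ge\twr(j)$, $D_r(1)\ge2$ and $D_r(j+1)\ge D_{r-1}(D_r(j))$. Hence $D_r(j)\ge\Ack_r(j)$. Let $n_k=s$, $n_{r-1}=w_r(n_r)$ and $m=n_2$. Then $a_r(n_r)=m$ for every $r$, and so $d_m\ge\Ack_k(s)$.

Use labels in $\Omega=\Omega_1\times\dots\times\Omega_m$. We define a product coloring $\chi^r$ of $r$-tuples, with $n_r-1$ bits, starting from $\chi^2=\chi$. For $r\ge3$, an $(r-1)$-tuple $e$ and a vertex $z$, let
\[
\chi^r_j(e,z)=M_{a_r(j)}\Big(\big(\chi^{r-1}_\ell(e)\big)_{w_r(j)\le\ell<w_r(j+1)},\;z_{a_r(j)}\Big)\qquad(1\le j<n_r).
\]
Arrange $2k$ labeled sets of equal size in a cycle, and form $H$ by placing a color class of $\chi^k$ on every $k$ consecutive sets. Opposite sets make up a vertex class, and the density is $2k\cdot2^{-k}\cdot2^{-(s-1)}$. Let $\cV_0$ split each set according to $\lambda_1$.

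Given a $\reg{\delta}$-regular partition with $\cP^{(1)}\prec\cV_0$, we show by induction on $i\le m$ that $\lambda_{\le i}$ has error at most $\frac14$ on all $2k$ sets. The count at the end of Subsection~\ref{subsec:cycle} then gives $|\cP^{(1)}|\ge d_m$. The case $i=1$ is clear, so assume the statement for some $i<m$. Fix consecutive sets $U^1,\dots,U^k$, and for $r<k$ let $\cP_r$ be the induced partition of $U^1\times\dots\times U^r$. For $2\le r\le k$ choose $j_r<n_r$ with $a_r(j_r)\le i<a_r(j_r+1)$. Then the first $j_r$ bits of $\chi^r$ involve only the first $i$ digits of the last vertex. Moreover, $j_2=i$ and $j_{r-1}<w_r(j_r+1)$ for $r\ge3$, so the first $j_r$ blocks of $\chi^{r-1}$ contain its first $j_{r-1}$ bits.

Put $\eta_1=\err(\lambda_{\le i+1}\mid\cP_1)$ and $\eta_r=\err(\chi^r_{\le j_r}\mid\cP_r)$ for $2\le r<k$. The part of $H$ on $U^1,\dots,U^k$ has a $1/(2k)$-fraction of the edges, so by Claim~\ref{claim:regular} its value of $\hole$ is at most $6k\delta$. Lemma~\ref{lemma:core} gives $\eta_{k-1}\le(24k+8)\delta$. For $2\le r<k$, Claim~\ref{claim:color} applied to $\chi^r_{\le j_r}$, followed by Lemma~\ref{lemma:core}, gives $\eta_{r-1}\le4(\delta+2\eta_r)+8\delta$, and hence $\eta_{r-1}+2\delta\le8(\eta_r+2\delta)$. Therefore
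\[
\eta_1\le8^{k-2}(24k+10)\delta=\frac{24k+10}{2^{k+6}}\le\frac14 .
\]
Any of the $2k$ sets can serve as $U^1$, so this completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N.~Alon and F.~R.~K.~Chung, Explicit construction of linear sized tolerant networks, Discrete Math. 72 (1988), 15--19.

\bibitem{CF} D.~Conlon and J.~Fox, Bounds for graph regularity and removal lemmas, Geom. Funct. Anal. 22 (2012), 1191--1256.

\bibitem{FR} P.~Frankl and V.~R\"odl, Extremal problems on set systems, Random Structures Algorithms 20 (2002), 131--164.

\bibitem{Go97} W.~T.~Gowers, Lower bounds of tower type for Szemer\'edi's uniformity lemma, Geom. Funct. Anal. 7 (1997), 322--337.

\bibitem{Go06} W.~T.~Gowers, Quasirandomness, counting and regularity for $3$-uniform hypergraphs, Combin. Probab. Comput. 15 (2006), 143--184.

\bibitem{Go07} W.~T.~Gowers, Hypergraph regularity and the multidimensional Szemer\'edi theorem, Ann. of Math. 166 (2007), 897--946.

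\bibitem{Green} B.~Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, Geom. Funct. Anal. 15 (2005), 340--376.

\bibitem{Ho} W.~Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{HLMS} K.~Hosseini, S.~Lovett, G.~Moshkovitz and A.~Shapira, An improved lower bound for arithmetic regularity, Math. Proc. Cambridge Philos. Soc. 161 (2016), 193--197.

\bibitem{MS16} G.~Moshkovitz and A.~Shapira, A short proof of Gowers' lower bound for the regularity lemma, Combinatorica 36 (2016), 187--194.

\bibitem{SRAL} G.~Moshkovitz and A.~Shapira, A sparse regular approximation lemma, arXiv:1610.02676.

\bibitem{MS3} G.~Moshkovitz and A.~Shapira, A tight bound for hypergraph regularity I, arXiv:1804.05511.

\bibitem{MSk} G.~Moshkovitz and A.~Shapira, A tight bound for hypergraph regularity, Geom. Funct. Anal. 29 (2019), 1531--1578; arXiv:1907.07639.

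\bibitem{NRS} B.~Nagle, V.~R\"odl and M.~Schacht, The counting lemma for regular $k$-uniform hypergraphs, Random Structures Algorithms 28 (2006), 113--179.

\bibitem{RS} V.~R\"odl and J.~Skokan, Regularity lemma for $k$-uniform hypergraphs, Random Structures Algorithms 25 (2004), 1--42.

\bibitem{Sz} E.~Szemer\'edi, Regular partitions of graphs, in: Probl\`emes combinatoires et th\'eorie des graphes, Colloq. Internat. CNRS 260, Paris, 1978, 399--401.

\bibitem{Tao} T.~Tao, A variant of the hypergraph removal lemma, J. Combin. Theory Ser. A 113 (2006), 1257--1280.

\bibitem{Terry} C.~Terry, Growth of regular partitions 3: strong regularity and the vertex partition, arXiv:2404.02024.

\end{thebibliography}

\end{document}
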